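\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\SB}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Resurgence Analysis of the Topological String on a Local Elliptic Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a local elliptic curve $X$ we prove that the genus expansion of the topological string is resurgent at every value of the K\"ahler parameter. Its Stokes rays are dense, but it is Borel summable in almost every direction. We compute all Stokes jumps and the complete large genus asymptotics. We prove that the Borel sums satisfy the Ooguri--Strominger--Vafa formula exactly, for every rank, every positive coupling and every theta angle.
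\end{abstract}

\section*{Introduction}

Let $E$ be an elliptic curve, let $\mathcal L$ be a line bundle of degree $d\neq0$ on $E$, and let $X$ be the Calabi--Yau threefold given by the total space of $\mathcal L\oplus\mathcal L^{-1}$. For $\re t>0$ consider the formal power series
\begin{equation}\label{eq:Z}
Z(\lambda,t)=\sum_{k=0}^\infty\frac{\lambda^k}{k!}\sum_{\mu}c(\mu)^ke^{-t|\mu|},\qquad
F(\lambda,t)=\log Z(\lambda,t)=\sum_{g=1}^\infty F_g(t)\lambda^{2g-2}.
\end{equation}
Here $\mu$ runs over all partitions and $c(\mu)=\sum_{(i,j)\in\mu}(j-i)$. Transposition of partitions shows that $Z$ is even in $\lambda$. Up to a rescaling of $\lambda$ and a sign in front of $e^{-t}$, the series $Z$ is the topological string partition function of $X$ \cite{Va,BP}. For $g\geq2$ the function $F_g$ counts simply branched genus $g$ covers of $E$, and it is a quasimodular form of weight $6g-6$ \cite{Di,KZ}. Our proofs use only \eqref{eq:Z}.

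Two conjectures concern the non-perturbative meaning of such genus expansions. The \emph{resurgence conjecture} \cite{CESV,GM,IM} predicts that, at fixed moduli, the Borel transform of the genus expansion has endless analytic continuation and that its singularities govern the large genus behaviour. The \emph{OSV conjecture} of Ooguri, Strominger and Vafa \cite{OSV} predicts that a black hole partition function is the square modulus of the topological string partition function. For $X$ the black hole partition function is that of $\mathrm U(N)$ Yang--Mills theory on a torus, and Vafa \cite{Va} derived the OSV formula to all orders in $1/N$. As $Z$ diverges, this is an identity of formal series. Dijkgraaf, Gopakumar, Ooguri and Vafa \cite{DGOV} found exponentially small corrections to it. This leaves the question whether $Z$ has a canonical sum for which the formula is exact.

We settle both problems for $X$. In outline, the results are as follows.
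\begin{itemize}
\item Theorem \ref{thm:res} proves that $Z$ and $F$ are resurgent.
\item Theorem \ref{thm:sum} proves Borel summability and computes the Stokes phenomenon.
\item Theorem \ref{thm:genus} gives the full asymptotic expansion of $F_g(t)$ as $g\to\infty$.
\item Theorem \ref{thm:osv} proves that the Borel sum of $Z$ satisfies the OSV formula with no correction terms.
\end{itemize}
The precise statements come next. Our conventions for the Borel transform $\B$ and the Borel sum $\SB_\varphi$ in direction $\varphi$ are in Appendix \ref{app}.

\subsection*{The Borel transform and the instanton actions}

For integers $n\geq1$ and $m$ set
\begin{equation}\label{eq:A}
A_{n,m}=\frac{(nt-2\pi im)^2}{2n},\qquad s_{n,m}=\frac{(-1)^{n+m-1}}{\sqrt\pi\,n\,(nt-2\pi im)}.
\end{equation}
For a triple $\gamma=(\epsilon,n,m)$ with $\epsilon=\pm1$ write
\[
\omega_\gamma=\epsilon A_{n,m},\qquad l_\gamma=\epsilon n,\qquad s_\gamma=s_{n,m}.
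\]
The $\omega_\gamma$ form a closed discrete set $\Omega\subset\C\setminus\{0\}$. Let $\Sigma_L$ be the finite set of all sums $\omega_1+\dots+\omega_p$ with $p\geq1$, $\omega_j\in\Omega$ and $\sum_j|\omega_j|\leq L$.

\begin{theorem}\label{thm:res}
For every $t$ with $\re t>0$ the series $Z$ and $F$ are resurgent. More precisely, $\B Z$ and $\B F$ converge near $0$, and they continue analytically along every path $\eta$ from $0$, parametrized by arc length, such that $\eta(\ell)\notin\Sigma_\ell$ for all $\ell$.
\end{theorem}

\subsection*{Borel summation and the Stokes phenomenon}

The rays through the points of $\Omega$ are dense in the plane. Call a direction $\varphi$ \emph{regular} if
\[
\inf_{\omega\in\Omega}|\omega|^3\,|\sin(\varphi-\arg\omega)|>0,
\]
and let $\mathfrak h_\varphi=\{\lambda\in\C^*:\re(e^{i\varphi}/\lambda)>0\}$. For $l\in\Z$ define, by Taylor expansion in $\lambda$,
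\begin{equation}\label{eq:Zl}
Z_l(\lambda,t)=\exp\Big(-\frac{l^2t}{2}-\frac{(4l^3-l)\lambda}{24}\Big)\,Z(\lambda,t+l\lambda)\in\C[[\lambda]].
\end{equation}
In particular $Z_0=Z$.

\begin{theorem}\label{thm:sum}
Almost every direction is regular. In a regular direction $\varphi$ the series $F$ and all $Z_l$ are Borel summable, and $\SB_\varphi Z_l$ is holomorphic on all of $\mathfrak h_\varphi$. Let $\varphi_1<\varphi_2<\varphi_1+\pi$ be regular and let $\lambda\in\mathfrak h_{\varphi_1}\cap\mathfrak h_{\varphi_2}$. Then for $|x|=1$
\begin{equation}\label{eq:stokes}
\sum_{l\in\Z}x^l\,\SB_{\varphi_2}Z_l=\exp\Big(2\pi i\sum_{\varphi_1<\arg\omega_\gamma<\varphi_2}s_\gamma\Big(\frac{\omega_\gamma}{\lambda}\Big)^{1/2}e^{-\omega_\gamma/\lambda}\,x^{-l_\gamma}\Big)\sum_{l\in\Z}x^l\,\SB_{\varphi_1}Z_l.
\end{equation}
The square roots are principal and all sums converge absolutely.
\end{theorem}

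\subsection*{The large genus expansion}

Set $R=R(t)=\min_{n,m}|A_{n,m}|$, and define $u_{n,j}(t)$ by $Z_n/Z=\sum_{j\geq0}u_{n,j}\lambda^j$. Thus $u_{n,0}=e^{-n^2t/2}$.

\begin{theorem}\label{thm:genus}
For $\re t>0$ and every $J\geq1$ we have, as $g\to\infty$,
\begin{equation}\label{eq:genus}
F_g(t)=2\sum_{|A_{n,m}|=R}s_{n,m}\sum_{j=0}^{J-1}u_{n,j}\,\frac{\Gamma(2g-\frac32-j)}{A_{n,m}^{2g-2-j}}+O\Big(\frac{\Gamma(2g-\frac32-J)}{R^{2g}}\Big).
\end{equation}
Moreover $\limsup_{g\to\infty}\big(|F_g(t)|/(2g)!\big)^{1/2g}=1/R(t)$.
\end{theorem}

For real $t$ only $(n,m)=(1,0)$ contributes, so that
\[
F_g(t)\sim\frac{2e^{-t/2}}{\sqrt\pi\,t}\,\Gamma\big(2g-\tfrac32\big)\Big(\frac{2}{t^2}\Big)^{2g-2}.
\]
Every coprime pair $(n,m)$ is the unique minimizer for some $t$, namely for $t-2\pi im/n$ small and positive.

\subsection*{The exact OSV formula}

Let $N\geq1$, $\lambda>0$ and $\vartheta\in\R$. The normalized partition function of $\mathrm U(N)$ Yang--Mills theory on the torus is the convergent sum
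\begin{equation}\label{eq:YM}
Z_{\mathrm{YM}}(N,\lambda,\vartheta)=e^{\frac{N\vartheta^2}{2\lambda}-\frac{\lambda(N^3-N)}{24}}\sum_{\rho}e^{-\frac\lambda2C_2(\rho)+i\vartheta C_1(\rho)}.
\end{equation}
It runs over integer vectors $\rho_1\geq\dots\geq\rho_N$, with $C_1=\sum_j\rho_j$ and $C_2=\sum_j\rho_j(\rho_j+N+1-2j)$.

\begin{theorem}\label{thm:osv}
Fix $\lambda>0$.
\begin{enumerate}
\item[(i)] For $\re t>0$ the limits $Z^\pm(\lambda,t)=\lim_{\varphi\to0^\pm}\SB_\varphi Z(\lambda,t)$ over regular directions exist. They satisfy $Z^-(\lambda,\bar t)=\overline{Z^+(\lambda,t)}$, and they are equal to each other if $\im t\notin2\pi\Q$. On each horizontal half-line in the $t$-plane, $Z^\pm$ is the restriction of an entire function. We use these functions to define $Z^\pm$ on the whole of each horizontal line.
\item[(ii)] Set $\Psi(t)=\exp\big(-\frac{t^3}{6\lambda^2}+\frac t{24}\big)Z^+(\lambda,t)$. For every $N\geq1$ and every $\vartheta\in\R$
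\begin{equation}\label{eq:osv}
Z_{\mathrm{YM}}(N,\lambda,\vartheta)=\sum_{l\in\Z}\Psi(t+l\lambda)\,\overline{\Psi(t-l\lambda)},\qquad t=\frac{N\lambda}2-i\vartheta,
\end{equation}
and the series converges absolutely.
\end{enumerate}
\end{theorem}

The function $\Psi$ does not depend on $N$. Hence the perturbative series \eqref{eq:Z} determines the Yang--Mills partition function at every finite rank, and Borel summation absorbs all the exponentially small corrections.

\subsubsection*{Comparisons with the literature}

Our method comes from the work of Andersen and Misteg{\aa}rd \cite{AM} on quantum invariants of Seifert fibered homology spheres, which builds on \cite{LR,GMP}. They write a theta-like series as the Gaussian integral of the trigonometric function that generates its coefficients. The Borel transform is then explicit, and the non-perturbative terms are residues. This was developed for partial theta series in \cite{HLSS} and applied to Witten's asymptotic expansion conjecture in \cite{AHLMSS}. The series $Z$ is not of this type. We use that it is the constant term of the exponential of an infinite sum of such series. The integrals in Section \ref{sec:osv} and their functional equations go back to Mordell \cite{Mo}.

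The closest earlier work on $Z$ is that of Okuyama and Sakai \cite{OS}. For real $t$ they extracted the action $t^2/2$ and the one-instanton amplitude from numerical data, and they reproduced these from a formal continuation of the free fermion partition function. Theorem \ref{thm:genus} proves this prediction and extends it to all complex $t$. The free fermion description is due to Douglas \cite{Do}; see also \cite{Di,KZ}. The $1/N$ expansion of Yang--Mills theory is due to Gross and Taylor \cite{GT}. On the torus it was proved, as a Poincar\'e expansion, by Lemoine and Ma\"ida \cite{LM}.

Instanton amplitudes given by shifts of $t$, as in \eqref{eq:Zl}, are predicted in general by holomorphic anomaly arguments \cite{GM,IM}. We claim no priority for formulas that can be obtained heuristically in this way. Rigorous analyses of the Borel transform exist for the resolved conifold \cite{PS,ASTT} and for fibre classes of elliptic threefolds \cite{BT}, where dense Stokes rays also occur. In those cases the free energy is a sum of explicit Bernoulli series. For topological recursion, \cite{BEG} proves an upper bound of order $(2g)!$. We know of no earlier proof of Theorems \ref{thm:res}--\ref{thm:genus}, and of no earlier statement of the exact formula \eqref{eq:osv} for Borel sums.

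Our results concern $X$ only, and both conjectures remain open for general Calabi--Yau threefolds. We also do not address the expected relation between Stokes constants and Donaldson--Thomas invariants \cite{IM,DK}.

\subsection*{Organization}

Section \ref{sec:borel} computes the basic Borel transform and proves Theorem \ref{thm:res}. Section \ref{sec:sum} expresses the Borel sums as Gaussian integrals and proves Theorem \ref{thm:sum}. Theorems \ref{thm:genus} and \ref{thm:osv} are proved in Sections \ref{sec:genus} and \ref{sec:osv}. Appendix \ref{app} contains the definitions from resurgence and the two results that we quote.

\section{The Borel transform and the instanton actions}\label{sec:borel}

Fix $t$ with $\re t>0$. Constants may depend on $t$. We have $|A_{n,m}|\geq n(\re t)^2/2$, and $|A_{n,m}|\leq L$ implies $|2\pi m-n\im t|\leq\sqrt{2nL}$. Also $|s_{n,m}/A_{n,m}|=2\pi^{-1/2}|nt-2\pi im|^{-3}$, and $t$ and $2\pi i$ span a lattice. Therefore
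\begin{equation}\label{eq:count}
\#\{\gamma:|\omega_\gamma|\leq L\}=O(L^2),\qquad\sup_\gamma|s_\gamma|<\infty,\qquad\sum_\gamma\frac{|s_\gamma|}{|\omega_\gamma|}<\infty.
\end{equation}

\subsection{The fermionic generating function}

Let $\F=\{\frac12,\frac32,\dots\}$ and consider
\begin{equation}\label{eq:Theta}
\Theta(x)=\prod_{r\in\F}\big(1+xe^{-tr-\lambda r^2/2}\big)\big(1+x^{-1}e^{-tr+\lambda r^2/2}\big).
\end{equation}
For purely imaginary $\lambda$, this product and its expansions below converge to smooth functions of $\lambda$. We always pass to their Taylor series at $\lambda=0$. The next lemma is well known \cite{Do,Di,KZ}.

\begin{lemma}\label{lem:fermion}
We have $\Theta(x)=\sum_{l\in\Z}Z_l\,x^l$.
\end{lemma}

\begin{proof}
Expanding the product gives a sum of terms $x^le^{-tE_1-\lambda E_2}$ over pairs of finite sets $P,Q\subset\F$, where
\[
l=|P|-|Q|,\qquad E_1=\sum_{r\in P}r+\sum_{r\in Q}r,\qquad E_2=\sum_{r\in P}\frac{r^2}2-\sum_{r\in Q}\frac{r^2}2.
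\]
For fixed $l$ these pairs correspond bijectively to partitions $\mu$, through
\[
P\cup-(\F\setminus Q)=\{\mu_i-i+\tfrac12+l:i\geq1\}.
\]
The empty partition has $E_1=l^2/2$ and $E_2=(4l^3-l)/24$. Adding a box of content $c$ moves one element from $c+l-\frac12$ to $c+l+\frac12$. This raises $E_1$ by $1$ and $E_2$ by $c+l$. The coefficient of $x^l$ is therefore \eqref{eq:Zl}, because $Z$ is even in $\lambda$.
\end{proof}

Introduce the function $f$ and the formal partial theta series $\psi$ by
\[
f(u)=\frac1{2\sinh(u/2)},\qquad\psi(u,\sigma)=\sum_{k=0}^\infty\frac{f^{(2k)}(u)}{k!}\Big(\frac\sigma2\Big)^k.
\]
For $\re u>0$ we have $f(u)=\sum_{r\in\F}e^{-ur}$, so $\psi$ is the expansion in $\sigma$ of $\sum_{r\in\F}e^{-ur+\sigma r^2/2}$. On the annulus $\mathcal A=\{e^{-\re t/2}<|x|<e^{\re t/2}\}$ we thus have $\Theta=\exp\Lambda$, where
\begin{equation}\label{eq:Lambda}
\Lambda(x)=\sum_{k=0}^\infty\Lambda_k(x)\lambda^k=\sum_{n=1}^\infty\frac{(-1)^{n-1}}n\Big(x^{-n}\psi(nt,n\lambda)+x^n\psi(nt,-n\lambda)\Big).
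\end{equation}

\begin{proposition}\label{prop:borel}
For $|x|=1$ and $k\geq1$ we have
\begin{align}
\Lambda_k(x)&=\Gamma(k+\tfrac12)\sum_\gamma s_\gamma\,x^{-l_\gamma}\omega_\gamma^{-k},\label{eq:Lk}\\
\B\Lambda(\xi,x)&=\frac{\sqrt\pi}2\sum_\gamma\frac{s_\gamma\,x^{-l_\gamma}}{\omega_\gamma}\Big(1-\frac\xi{\omega_\gamma}\Big)^{-3/2}.\label{eq:BL}
\end{align}
The function $\B\Lambda$ is holomorphic on $\{|\xi|<R\}\times\mathcal A$. For each $x\in\mathcal A$ it continues analytically along every path from $0$ that avoids $\Omega$.
\end{proposition}

\begin{proof}
The partial fraction expansion of $f$ gives $f^{(2k)}(u)=(2k)!\sum_m(-1)^m(u-2\pi im)^{-2k-1}$ for $k\geq1$. Since $(2k)!/k!=4^k\Gamma(k+\frac12)/\sqrt\pi$, we get
\[
[\lambda^k]\,\psi(nt,n\lambda)=\frac{\Gamma(k+\frac12)}{\sqrt\pi}\sum_{m\in\Z}\frac{(-1)^m}{nt-2\pi im}\,A_{n,m}^{-k}.
\]
This gives \eqref{eq:Lk}, which converges absolutely by \eqref{eq:count}. Formula \eqref{eq:BL} then follows from
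\[
\sum_{k\geq1}\frac{\Gamma(k+\frac12)}{(k-1)!}z^{k-1}=\frac{\sqrt\pi}2(1-z)^{-3/2}.
\]

For any $x\in\mathcal A$, the Borel transform of the $n$-th term of \eqref{eq:Lambda} is the part of \eqref{eq:BL} with $|l_\gamma|=n$. It is holomorphic for $|\xi|<R$. It continues along every path avoiding $\Omega$, because all but finitely many summands are holomorphic on any given disc.

It remains to control large $n$. For $|\xi|\leq L$ the Taylor series of $\B\psi(nt,\pm n\lambda)$ is majorized by
\[
\sum_{r\in\F}e^{-nr\re t}\sum_{k\geq1}\frac{(nr^2/2)^kL^{k-1}}{k!\,(k-1)!}\leq\sum_{r\in\F}\frac{nr^2}2\,e^{-nr\re t+r\sqrt{2nL}}.
\]
For every $\delta>0$ this is $O(e^{-n(\re t/2-\delta)})$ as $n\to\infty$. So for large $n_0$ the terms with $n>n_0$ sum to a holomorphic function on $\{|\xi|<L\}\times\mathcal A$. As $L$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:res}}

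\begin{proof}
We have
\begin{equation}\label{eq:convexp}
\B\Theta=e^{\Lambda_0}\sum_{p\geq1}\frac{(\B\Lambda)^{*p}}{p!},
\end{equation}
and this is holomorphic on $\{|\xi|<R\}\times\mathcal A$. An allowed path, in the sense of Definition \ref{def:res}, avoids $\Omega$. By Proposition \ref{prop:borel} and Theorem \ref{thm:KS}, the series $\Theta(x)$ is therefore $\Sigma$-continuable for each fixed $x\in\mathcal A$. We must show that the continuation is holomorphic in $x$.

Let $\eta$ be an allowed path. The set $\{(\ell,\omega):\omega\in\Sigma_\ell\}\subset\R\times\C$ is a locally finite union of closed half-lines, so it is closed. Hence it lies at a distance $2\delta>0$ from the compact curve $\ell\mapsto(\ell,\eta(\ell))$. A path that follows $\eta$ for some time and then runs along a segment of length less than $\delta$ is again allowed. So for every $x$ the continuation of $\B\Theta(\cdot,x)$ to $\eta(\ell)$ is holomorphic on the disc of radius $\delta$ about $\eta(\ell)$. This radius does not depend on $x$.

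Cover $\eta$ by finitely many such discs $D_0,D_1,\dots$, with centres at steps of length less than $\delta$ starting from $0$. Lemma \ref{lem:hartogs} shows that $\B\Theta$ is holomorphic on $D_0\times\mathcal A$. Since the centre of $D_{j+1}$ lies in $D_j$, the same lemma shows inductively that the continuation is holomorphic on each $D_j\times\mathcal A$. By Lemma \ref{lem:fermion},
\[
\B Z=\frac1{2\pi i}\oint_{|x|=1}\B\Theta\,\frac{dx}x,
\]
so $\B Z$ continues along $\eta$. Finally, the constant term $\prod_{j\geq1}(1-e^{-jt})^{-1}$ of $Z$ is non-zero. Theorem \ref{thm:KS} therefore applies to $F=\log Z$.
\end{proof}

\section{Borel summation and the Stokes phenomenon}\label{sec:sum}

Let $\varphi$ be regular and let $\xi\in e^{i\varphi}\R_+$. If $|\omega|>2|\xi|$ then $|1-\xi/\omega|\geq\frac12$. For the other $\omega\in\Omega$ we have $|1-\xi/\omega|\geq|\sin(\varphi-\arg\omega)|\geq c|\omega|^{-3}$. With \eqref{eq:count} this gives
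\begin{equation}\label{eq:poly}
\sum_\gamma\frac{|s_\gamma|}{|\omega_\gamma|}\Big|1-\frac\xi{\omega_\gamma}\Big|^{-3/2}\leq C(1+|\xi|)^{9/2}.
\end{equation}
So for $|x|=1$ and $\lambda\in\mathfrak h_\varphi$ the Borel sum $\SB_\varphi\Lambda(x)$ exists and can be computed term by term from \eqref{eq:Lambda}. It lies in the Banach algebra $W$ of absolutely convergent Fourier series in $x$.

\subsection{Gaussian integrals}

Suppose that the line $u+e^{i\varphi/2}\R$ contains no pole of $f$, and let $\sigma\in\mathfrak h_\varphi$. Define
\[
G_\varphi(u,\sigma)=\frac1{\sqrt{2\pi\sigma}}\int_{e^{i\varphi/2}\R}f(u+v)\,e^{-v^2/2\sigma}\,dv,\qquad|\arg\sqrt\sigma-\varphi/2|<\pi/4.
\]
This depends only on $\varphi$ modulo $2\pi$.

\begin{lemma}\label{lem:gauss}
For regular $\varphi$ and $\lambda\in\mathfrak h_\varphi$ we have
\begin{equation}\label{eq:SL}
\SB_\varphi\Lambda(x)=\sum_{n=1}^\infty\frac{(-1)^{n-1}}n\Big(x^{-n}G_\varphi(nt,n\lambda)+x^nG_{\varphi+\pi}(nt,-n\lambda)\Big).
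\end{equation}
\end{lemma}

\begin{proof}
Write $\psi(nt,n\lambda)=\sum_ka_k\lambda^k$ and let $\hat\psi$ be its Borel transform in $\lambda$. The function
\[
h(\xi)=\tfrac12\Big(f\big(nt+\sqrt{2n\xi}\big)+f\big(nt-\sqrt{2n\xi}\big)\Big)
\]
is meromorphic, with poles at the $A_{n,m}$. Its Taylor coefficients are $\sqrt\pi\,a_k/\Gamma(k+\frac12)$. The beta integral therefore gives
\[
\xi^{-1/2}h(\xi)=a_0\xi^{-1/2}+\xi^{-1/2}*\hat\psi
\]
near $0$, and hence along the ray $e^{i\varphi}\R_+$. Take Laplace transforms along this ray. The right hand side gives $\sqrt{\pi\lambda}$ times the Borel sum of $\psi(nt,n\lambda)$. After the substitution $v=\sqrt{2n\xi}$, the left hand side gives $\sqrt{\pi\lambda}\,G_\varphi(nt,n\lambda)$. This identifies the coefficient of $x^{-n}$. For the coefficient of $x^n$, replace $(\lambda,\varphi)$ by $(-\lambda,\varphi+\pi)$.
\end{proof}

\begin{lemma}\label{lem:jump}
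Let $\varphi_1<\varphi_2<\varphi_1+\pi$ and $\lambda\in\mathfrak h_{\varphi_1}\cap\mathfrak h_{\varphi_2}$. Fix $n$, and assume that no $A_{n,m}$ has argument $\varphi_1$ or $\varphi_2$. Then
\[
\frac{(-1)^{n-1}}n\big(G_{\varphi_2}-G_{\varphi_1}\big)(nt,n\lambda)=2\pi i\sum_{m:\ \varphi_1<\arg A_{n,m}<\varphi_2}s_{n,m}\Big(\frac{A_{n,m}}\lambda\Big)^{1/2}e^{-A_{n,m}/\lambda}.
\]
\end{lemma}

\begin{proof}
Rotate the contour. The Gaussian decays uniformly in the swept sectors, and $f$ is bounded away from its poles. So arcs of large radius that keep a fixed distance from the poles contribute nothing in the limit.

The pole $v=2\pi im-nt$ is crossed when $\varphi=\arg A_{n,m}$. Changing $\varphi$ by $2\pi$ if necessary, we may assume that $e^{i\varphi/2}$ then points in the direction of $nt-2\pi im$. The pole lies on the incoming half of the contour, and after the rotation it is on the left of the contour. It therefore contributes $2\pi i$ times its residue, which is $(-1)^m(2\pi n\lambda)^{-1/2}e^{-A_{n,m}/\lambda}$. With this choice of branch,
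\[
\lambda^{-1/2}=\frac{\sqrt{2n}}{nt-2\pi im}\Big(\frac{A_{n,m}}\lambda\Big)^{1/2}.
\]
Comparison with \eqref{eq:A} gives the formula.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sum}}

\begin{proof}
By \eqref{eq:count} we have $\sum_\gamma|\omega_\gamma|^{-3}<\infty$. The Borel--Cantelli lemma shows that almost every direction is regular.

For $|x|=1$, the functions \eqref{eq:BL} and \eqref{eq:convexp} are continuous in $x$ and holomorphic in $\xi$ on the star-shaped domain $\C\setminus\bigcup_{\omega\in\Omega}\omega[1,\infty)$. This domain contains every regular ray. Fix a regular $\varphi$ and $\delta>0$. By \eqref{eq:poly}, the supremum and the integral of $e^{-\delta|\xi|}|\B\Lambda|$ along the ray are bounded by constants $M_\delta$ and $C_\delta$ independent of $x$. Hence
\begin{equation}\label{eq:conv}
|(\B\Lambda)^{*p}(\xi)|\leq M_\delta\,C_\delta^{p-1}e^{\delta|\xi|}.
\end{equation}
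It follows that $\B\Theta$, and with it each Fourier coefficient $\B Z_l$, is $O(e^{\delta|\xi|})$ for every $\delta>0$. So the Borel sums exist on all of $\mathfrak h_\varphi$, and
\begin{equation}\label{eq:expS}
\sum_{l\in\Z}x^l\,\SB_\varphi Z_l=\exp\big(\SB_\varphi\Lambda(x)\big)\in W.
\end{equation}
For $F$, apply the estimate \eqref{eq:conv} to the Borel transform of $Z/Z(0,t)$, with $\delta$ so large that $C_\delta<1$. The series of the logarithm then shows that $\B F=O(e^{\delta|\xi|})$.

Now apply Lemma \ref{lem:jump} to both terms of \eqref{eq:SL}, using $(-\lambda,\varphi_j+\pi)$ for the second. This gives
\begin{equation}\label{eq:jumpL}
\SB_{\varphi_2}\Lambda-\SB_{\varphi_1}\Lambda=2\pi i\sum_{\varphi_1<\arg\omega_\gamma<\varphi_2}s_\gamma\Big(\frac{\omega_\gamma}\lambda\Big)^{1/2}e^{-\omega_\gamma/\lambda}x^{-l_\gamma}.
\end{equation}
In this sector $\re(\omega/\lambda)\geq c|\omega|$ for some $c>0$, so the sum converges absolutely by \eqref{eq:count}. Exponentiating and using \eqref{eq:expS} gives \eqref{eq:stokes}.
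\end{proof}

\begin{remark}
We have $A_{kn,km}=kA_{n,m}$. For a coprime pair $(n,m)$, the triples $(1,kn,km)$ with $k\geq1$ together contribute
\[
2\pi i\,(-1)^{n+m}s_{n,m}\Big(\frac{A_{n,m}}\lambda\Big)^{1/2}\operatorname{Li}_{3/2}\big((-1)^{n+m}x^{-n}e^{-A_{n,m}/\lambda}\big)
\]
to \eqref{eq:jumpL}. So each rational slope $m/n$ carries one polylogarithm of weight $3/2$.
\end{remark}

\section{The large genus expansion}\label{sec:genus}

Set $b_k=\Gamma(k+\frac12)R^{-k}$. We need a uniform version of a theorem of Bender \cite{Be}.

\begin{lemma}\label{lem:bender}
Let $\chi=\sum_{k\geq1}\chi_k\lambda^k$ with $|\chi_k|\leq Cb_k$, let $\Phi=\sum_p\Phi_pz^p$ be a convergent power series, and let $J\geq1$. Then, as $k\to\infty$,
\[
[\lambda^k]\,\Phi(\chi)=\sum_{j=0}^{J-1}\chi_{k-j}\,[\lambda^j]\,\Phi'(\chi)+O(b_{k-J}).
\]
The implied constant depends only on $C$, $R$, $\Phi$ and $J$.
\end{lemma}

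\begin{proof}
After rescaling $\lambda$ we may assume $R=1$. Log-convexity of $\Gamma$ gives
\begin{equation}\label{eq:logconvex}
\sum_{j=J}^{k-J}b_jb_{k-j}=O(b_{k-J}),
\end{equation}
since each term other than the two extreme ones is at most $b_{J+1}b_{k-J-1}=O(b_{k-J}/k)$. The case $J=1$ and induction on $p$ give a constant $D\geq1$ with
\begin{equation}\label{eq:comp}
\sum_{k_1+\dots+k_p=k,\ k_i\geq1}b_{k_1}\cdots b_{k_p}\leq D^{p-1}b_{k-p+1}.
\end{equation}

Write $[\lambda^k]\Phi(\chi)$ as the sum of $\Phi_p\chi_{k_1}\cdots\chi_{k_p}$ over all compositions of $k$. For $k>2J$ at most one part exceeds $k-J$, and the compositions with such a part give exactly the main term. By \eqref{eq:comp}, the other compositions with $p>J$ contribute at most $\sum_{J<p\leq k}K^pb_{k-p+1}=O(b_{k-J})$, for a constant $K$. In the remaining ones $2\leq p\leq J$, and for large $k$ the largest part is $k-j$ with $J\leq j\leq k-J$. Apply \eqref{eq:comp} to the other parts and then use \eqref{eq:logconvex}. The total is again $O(b_{k-J})$.
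\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
By \eqref{eq:Lk} and \eqref{eq:count} we have, uniformly on $|x|=1$ and for every $J$,
\[
\Lambda_k(x)=\Gamma(k+\tfrac12)\sum_{|\omega_\gamma|=R}s_\gamma x^{-l_\gamma}\omega_\gamma^{-k}+O(b_{k-J}).
\]
Apply Lemma \ref{lem:bender} with $\Phi=\exp$ and $\chi=\Lambda-\Lambda_0$, multiply by $e^{\Lambda_0}$, and take the constant Fourier coefficient in $x$. By Lemma \ref{lem:fermion},
\[
[\lambda^k]Z=\sum_{|\omega_\gamma|=R}s_\gamma\sum_{j=0}^{J-1}\Gamma(k-j+\tfrac12)\,\omega_\gamma^{j-k}\,[\lambda^j]Z_{l_\gamma}+O(b_{k-J}).
\]
In particular $[\lambda^k]Z=O(b_k)$. A second application of Lemma \ref{lem:bender}, with $\Phi(z)=\log(1+z)$, gives the same formula for $[\lambda^k]F$, with $Z_{l_\gamma}/Z$ in place of $Z_{l_\gamma}$. We have $Z_{-n}(\lambda,t)=Z_n(-\lambda,t)$, so for $k=2g-2$ the two signs $\epsilon$ contribute equally. This proves \eqref{eq:genus}.

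For the last claim take $J=1$. Then
\[
\frac{F_g(t)}{2b_{2g-2}}=\sum_{|A_{n,m}|=R}s_{n,m}e^{-n^2t/2}\Big(\frac R{A_{n,m}}\Big)^{2g-2}+O(1/g).
\]
The $A_{n,m}$ are pairwise distinct, because $(nt-2\pi im)/\sqrt n$ has real part $\sqrt n\re t>0$. So two terms have the same frequency only if $A_{n',m'}=-A_{n,m}$. Their coefficients cannot cancel. Indeed, the modulus of a coefficient is $(2\pi R)^{-1/2}n^{-3/2}e^{-n^2\re t/2}$, which decreases strictly with $n$, and for $n=n'$ the ratio of the two coefficients is $\pm i$. The sum is therefore a non-zero trigonometric polynomial in $g$. Its mean square is positive, so it does not tend to zero. Stirling's formula completes the proof.
\end{proof}

\section{The exact OSV formula}\label{sec:osv}

Throughout this section $\lambda>0$ is fixed. We first construct entire functions of $t$ from Gaussian integrals along horizontal lines. We then identify them with the limits of the Borel sums. Finally, we split the finite Fermi sea of Yang--Mills theory into two such integrals.

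\subsection{Mordell integrals}

For $a\in\R$ and $n\geq1$ set
\[
y_n^+(a)=2\pi\Big\lceil\frac{na}{2\pi}\Big\rceil-\pi,\qquad y_n^-(a)=2\pi\Big\lfloor\frac{na}{2\pi}\Big\rfloor+\pi.
\]
These are odd multiples of $\pi$ within distance $\pi$ of $na$. They are equal unless $na\in2\pi\Z$, and $y_n^-(-a)=-y_n^+(a)$. Define entire functions of $t$ by
\[
M_n^\pm(t;a)=\frac1{\sqrt{2\pi n\lambda}}\int_{\R+iy_n^\pm(a)}f(w)\,e^{-(w-nt)^2/2n\lambda}\,dw.
\]

\begin{lemma}\label{lem:mordell}
For $t\in\C$ and $0\leq\delta\leq\frac12$ we have
\begin{align}
|M_n^\pm(t;a)|&\leq\exp\Big(\frac{(n|a-\im t|+\pi)^2}{2n\lambda}-\delta n\re t+\frac{\delta^2n\lambda}2\Big),\label{eq:Mbound}\\
M_n^\pm(t;a)&=e^{-nt/2+n\lambda/8}+e^{-nt+n\lambda/2}M_n^\pm(t-\lambda;a),\label{eq:Mshift}\\
M_n^+(-t;a)&=-M_n^-(t;-a),\qquad\overline{M_n^+(t;a)}=M_n^-(\bar t;-a).\label{eq:Mreflect}
\end{align}
\end{lemma}

\begin{proof}
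On the contour we have $|f(w)|=(2\cosh(\re w/2))^{-1}\leq e^{-\delta\re w}$, and Gaussian integration gives \eqref{eq:Mbound}. For \eqref{eq:Mshift}, insert $f(w)=e^{-w/2}+e^{-w}f(w)$ and complete the square in both terms. The identities \eqref{eq:Mreflect} follow from the substitutions $w\mapsto-w$ and $w\mapsto\bar w$, since $f$ is odd and real.
\end{proof}

Define
\[
P(x,t)=\prod_{r\in\F}\big(1+xe^{-tr-\lambda r^2/2}\big),\qquad H^\pm(x,t;a)=\exp\sum_{n=1}^\infty\frac{(-1)^{n-1}}n\,x^{-n}M_n^\pm(t;a).
\]
The function $P$ is entire in $(x,t)$. By \eqref{eq:Mbound}, $H^\pm$ is holomorphic for $t$ in any bounded open set and $|x|$ sufficiently large. So the Laurent expansion for large $|x|$,
\[
\Theta^\pm(x,t;a):=P(x,t)\,H^\pm(x,t;a)=\sum_{l\in\Z}Y_l^\pm(t;a)\,x^l,
\]
has coefficients that are entire in $t$.

\begin{lemma}\label{lem:shift}
For all $l\in\Z$ and $t\in\C$
\[
Y_l^\pm(t;a)=\exp\Big(-\frac{l^2t}2-\frac{(4l^3-l)\lambda}{24}\Big)\,Y_0^\pm(t+l\lambda;a).
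\]
\end{lemma}

\begin{proof}
By \eqref{eq:Mshift} and by shifting the index of the product $P$,
\begin{align*}
H^\pm(x,t;a)&=\big(1+x^{-1}e^{-t/2+\lambda/8}\big)\,H^\pm(xe^{t-\lambda/2},t-\lambda;a),\\
P(xe^{t-\lambda/2},t-\lambda)&=\big(1+xe^{t/2-\lambda/8}\big)\,P(x,t).
\end{align*}
Hence $\Theta^\pm(x,t;a)=x^{-1}e^{-t/2+\lambda/8}\,\Theta^\pm(xe^{t-\lambda/2},t-\lambda;a)$. In terms of coefficients,
\[
Y_{l+1}^\pm(t-\lambda;a)=e^{-(l+\frac12)t+(4l+3)\lambda/8}\,Y_l^\pm(t;a).
\]
The right hand side of the asserted formula satisfies the same recursion, and the two sides agree for $l=0$.
\end{proof}

\subsection{The limits of the Borel sums}

\begin{proposition}\label{prop:limit}
For $\re t>0$ we have $\lim_{\varphi\to0^\pm}\SB_\varphi Z(\lambda,t)=Y_0^\pm(t;\im t)$, where $\varphi$ runs over regular directions.
\end{proposition}

\begin{proof}
Put $a=\im t$. We treat $\varphi\to0^+$, the other case being symmetric. For regular $0<\varphi_1<\varphi_2<\pi/4$, formula \eqref{eq:jumpL} gives
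\[
\|\SB_{\varphi_2}\Lambda-\SB_{\varphi_1}\Lambda\|_W\leq2\pi\sum_{0<\arg\omega_\gamma<\varphi_2}|s_\gamma|\,\Big|\frac{\omega_\gamma}\lambda\Big|^{1/2}e^{-\re\omega_\gamma/\lambda}.
\]
This tends to zero with $\varphi_2$, by dominated convergence. So $\SB_\varphi\Lambda$ converges in $W$. We compute the Fourier coefficients of the limit from \eqref{eq:SL}. Fix $n$.

The line $nt+e^{i\varphi/2}\R$ meets the imaginary axis at height $na-n\re t\,\tan(\varphi/2)$. For small $\varphi>0$ this point lies in the same gap between poles of $f$ as $iy_n^+(a)$. By Cauchy's theorem, $G_\varphi(nt,n\lambda)=M_n^+(t;a)$ for such $\varphi$.

The vertical line $nt+i\R$ contains no pole. Lemma \ref{lem:jump} and dominated convergence give $G_{\varphi+\pi}(nt,-n\lambda)\to G_\pi(nt,-n\lambda)$. On this line the series $f(w)=\sum_{r\in\F}e^{-wr}$ converges uniformly, and termwise Gaussian integration gives
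\[
G_\pi(nt,-n\lambda)=\sum_{r\in\F}e^{-ntr-n\lambda r^2/2}.
\]

By \eqref{eq:Mbound} with $\delta>0$ small, the series defining $H^+(x,t;a)$ converges for $|x|>x_0$, with some $x_0<1$. We conclude that $\exp(\SB_\varphi\Lambda)$ converges uniformly on $|x|=1$ to $\Theta^+(x,t;a)$, and that the Laurent expansion of $\Theta^+$ is valid on this circle. Taking constant terms in \eqref{eq:expS} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:osv}}

\begin{proof}
Part (i) follows from Proposition \ref{prop:limit}, the second identity in \eqref{eq:Mreflect}, and the equality $y_n^+(a)=y_n^-(a)$ for $a\notin2\pi\Q$. The extension to the whole line $\im t=a$ is $Z^\pm(\lambda,t)=Y_0^\pm(t;a)$.

For part (ii) let $t=N\lambda/2-i\vartheta$ and $a=\im t=-\vartheta$. Put $p_j=\rho_j+\frac{N+1}2-j$. Then $\sum_jp_j=C_1$ and $\sum_jp_j^2=C_2+(N^3-N)/12$. As $\rho$ varies, $\{p_1,\dots,p_N\}$ runs over all $N$-element subsets of $\Z+\frac{N-1}2$. With $w(p)=e^{-\lambda p^2/2+i\vartheta p}$ we therefore have
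\[
e^{-N\vartheta^2/2\lambda}Z_{\mathrm{YM}}=[y^N]\prod_{p\in\Z+\frac{N-1}2}\big(1+yw(p)\big).
\]
Extract $yw(p)$ from each of the $N$ factors with $|p|<N/2$. The product of these $w(p)$ is $e^{-\lambda(N^3-N)/24}$. Set
\[
x=y\,e^{-\lambda N^2/8+i\vartheta N/2},\qquad x'=x\,e^{-i\vartheta N}.
\]
For half-integers $r$ we have
\[
yw(N/2+r)=xe^{-tr-\lambda r^2/2},\qquad yw(-N/2-r)=x'e^{-\bar tr-\lambda r^2/2}.
\]
It follows that
\begin{equation}\label{eq:sea}
e^{\frac{\lambda(N^3-N)}{24}-\frac{N\vartheta^2}{2\lambda}}Z_{\mathrm{YM}}=[x^0]\;P(x,t)\,P(x',\bar t)\prod_{r\in\F,\ r<N}\big(1+x^{-1}e^{-tr+\lambda r^2/2}\big).
\end{equation}

We now factor the finite product. Iterating \eqref{eq:Mshift} $N$ times gives
\[
M_n^+(t;a)=\sum_{r\in\F,\ r<N}e^{-ntr+n\lambda r^2/2}+e^{-nNt+nN^2\lambda/2}M_n^+(t-N\lambda;a).
\]
Here $-Nt+N^2\lambda/2=i\vartheta N$ and $t-N\lambda=-\bar t$. By \eqref{eq:Mreflect} the finite Gauss sum is exactly a sum of two Mordell integrals:
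\[
\sum_{r\in\F,\ r<N}e^{-ntr+n\lambda r^2/2}=M_n^+(t;a)+e^{in\vartheta N}M_n^-(\bar t;-a).
\]
Multiply by $(-1)^{n-1}x^{-n}/n$, sum over $n$ and exponentiate. For large $|x|$ we find that the finite product in \eqref{eq:sea} equals $H^+(x,t;a)\,H^-(x',\bar t;-a)$. So the right hand side of \eqref{eq:sea} is
\begin{equation}\label{eq:pair}
[x^0]\,\Theta^+(x,t;a)\,\Theta^-(x',\bar t;-a)=\sum_{l\in\Z}e^{i\vartheta Nl}\,Y_l^+(t;a)\,Y_{-l}^-(\bar t;-a).
\end{equation}
This series converges absolutely, since both Laurent series do so on a common circle.

The points $t+l\lambda$ all have imaginary part $a$. Lemma \ref{lem:shift} and part (i) therefore give
\[
Y_l^+(t;a)=e^{\frac{lt^2}{2\lambda}+\frac{t^3}{6\lambda^2}-\frac t{24}}\,\Psi(t+l\lambda),\qquad Y_{-l}^-(\bar t;-a)=e^{-\frac{l\bar t^2}{2\lambda}+\frac{\bar t^3}{6\lambda^2}-\frac{\bar t}{24}}\,\overline{\Psi(t-l\lambda)}.
\]
Finally,
\[
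\frac{t^2-\bar t^2}{2\lambda}=-i\vartheta N,\qquad\frac{t^3+\bar t^3}{6\lambda^2}-\frac{t+\bar t}{24}=\frac{\lambda(N^3-N)}{24}-\frac{N\vartheta^2}{2\lambda}.
\]
The first identity cancels the phases in \eqref{eq:pair}, and the second cancels the prefactor in \eqref{eq:sea}. What remains is \eqref{eq:osv}.
\end{proof}

\appendix
\section{Resurgence and resummation}\label{app}

\subsection{The Borel transform and Borel sums}

The Borel transform of $\chi=\sum_{k\geq0}\chi_k\lambda^k$ is
\[
\B\chi(\xi)=\sum_{k\geq1}\frac{\chi_k}{(k-1)!}\,\xi^{k-1}.
\]
On series without constant term, $\B$ takes products to the convolution $(\hat\chi_1*\hat\chi_2)(\xi)=\int_0^\xi\hat\chi_1(z)\hat\chi_2(\xi-z)\,dz$. We call $\chi$ \emph{Borel summable} in direction $\varphi$ if $\B\chi$ converges near $0$ and continues analytically along $e^{i\varphi}\R_+$ with at most exponential growth on this ray. Its Borel sum is
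\[
\SB_\varphi\chi(\lambda)=\chi_0+\int_0^{e^{i\varphi}\infty}e^{-\xi/\lambda}\,\B\chi(\xi)\,d\xi.
\]
By Watson's lemma it has asymptotic expansion $\chi$ as $\lambda\to0$ along the ray.

\subsection{Endless continuation}

Let $\Omega\subset\C\setminus\{0\}$ be closed and discrete, and form the sets $\Sigma_L$ as in the introduction.

\begin{definition}\label{def:res}
A Lipschitz path $\eta$ from $0$, parametrized by arc length, is \emph{allowed} if $\eta(\ell)\notin\Sigma_\ell$ for all $\ell$. A series $\chi$ is \emph{$\Sigma$-continuable} if $\B\chi$ converges near $0$ and continues analytically along every allowed path.
\end{definition}

Such a series has only finitely many possible Borel singularities along paths of bounded length. It is thus endlessly continuable, that is, resurgent in the sense of \'Ecalle. In the language of \cite{KS}, $(\Sigma_L)$ is a discrete filtered set that is equal to its sum with itself. The substitution theorem of that paper then takes the following form.

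\begin{theorem}[Kamimoto--Sauzin \cite{KS}]\label{thm:KS}
If $\chi\in\lambda\C[[\lambda]]$ is $\Sigma$-continuable and $\Phi$ is a convergent power series, then $\Phi(\chi)$ is $\Sigma$-continuable.
\end{theorem}

To carry a parameter along the continuation we use the classical lemma of Hartogs \cite[Section 2.2]{Ho}.

\begin{lemma}\label{lem:hartogs}
Let $D'\subset D$ be concentric open discs and let $\mathcal A\subset\C$ be open. Suppose that $h$ is holomorphic on $D'\times\mathcal A$, and that $h(\cdot,x)$ extends holomorphically to $D$ for every $x\in\mathcal A$. Then the extension is holomorphic on $D\times\mathcal A$.
\end{lemma}

\end{document}
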